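\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Conservation of zonostrophy and the triple cascade in QG and drift turbulence without random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The triple cascade explanation of zonal jets relies on zonostrophy, an invariant of the wave kinetic equation. Its approximate conservation by the Charney-Hasegawa-Mima (CHM) equation itself has so far been supported by formal expansions and simulations. We prove it for the small-scale CHM equation. We obtain two bounds on the change of zonostrophy, which hold for every smooth periodic solution, at all times, with absolute constants. The first shows that weak nonlinearity is needed only at the scale set by the zonostrophy. The second contains only the energy and the enstrophy, and for waves of amplitude $\epsilon$ it gives conservation for times $o(\epsilon^{-2})$, whatever the phases. This time is optimal: we construct two flows with the same initial spectrum, one of which gains and the other loses a fixed fraction of its zonostrophy in a time of order $\epsilon^{-2}$. We then obtain a rigorous Fj{\o}rtoft argument for the three invariants, in terms of both sectors and centroids.
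\end{abstract}

\section{Introduction}

Quasi-geostrophic (QG) turbulence on a rotating planet tends to organise itself into zonal jets \cite{rhines}, and drift turbulence in a magnetised plasma does the same \cite{diamond}. One explanation uses conservation laws. In two-dimensional flow, the joint conservation of energy and enstrophy directs the energy to large scales \cite{fjortoft}. Resonant triads of Rossby or drift waves conserve a third quantity, found in limiting cases by Balk, Nazarenko and Zakharov \cite{BNZ} and in general by Balk \cite{balk91}. It singles out the zonal scales among the large ones \cite{BNZ,balk05}.

Nazarenko and Quinn \cite{NQ} named this quantity \emph{zonostrophy} and studied it at scales far below the deformation radius. They derived the three cascade sectors by a Fj{\o}rtoft argument. In simulations of the Charney-Hasegawa-Mima (CHM) equation they found that zonostrophy is well conserved, even at late times of a strongly nonlinear run. Their theory rests on the kinetic equation, and they left three questions open. Are random phases necessary? Is it enough that the scales carrying the zonostrophy be weakly nonlinear? Can the triple cascade argument be made rigorous in terms of centroids?

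The closest work on the first question is that of Balk and van Heerden \cite{BvH} and of Balk, van Heerden and Weichman \cite{BvHW}. Following Zakharov and Schulman \cite{ZS}, they add a cubic correction to the invariant so that its time derivative becomes quartic. The kernel of the correction is a quotient whose numerator and denominator both vanish on resonant triads \cite[Eq.~(IV.28)]{BvHW}. This gives adiabatic conservation at the level of formal asymptotics, without a bound on the remainder along actual solutions. Later developments include the review \cite{CNQ}, a numerically constructed analogue on the sphere \cite{SI} and an extension to magnetohydrodynamics \cite{balk26}. There are also rigorous results on zonal flows in the forced viscous problem \cite{AW,CHS}, obtained by other means. We know of no earlier rigorous estimate of the adiabatic conservation of zonostrophy.

In the present paper we take the idea of the cubic correction from \cite{ZS,BvH,BvHW} and add two observations. First, for the small-scale model the division can be carried out in closed form, which turns the correction into a finite sum of products of Riesz transforms. Second, the most singular part of the quartic remainder vanishes identically. The rest can be bounded by the zonostrophy itself and by norms of the velocity and the vorticity. This gives the conservation estimates (Theorems~\ref{th1} and~\ref{th2}). We then show that the resulting time of conservation is optimal (Theorem~\ref{th3}) and derive the triple cascade inequalities (Theorem~\ref{th4}).

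\section{Charney-Hasegawa-Mima model and its invariants}

We work with the model of \cite{NQ},
\begin{equation}\label{chm}
\partial_t\Delta\psi+\beta\,\partial_x\psi+(\partial_x\psi)\,\partial_y\Delta\psi-(\partial_y\psi)\,\partial_x\Delta\psi=0,\qquad\beta>0,
\end{equation}
in a periodic square of side $L$. The streamfunction $\psi$ is real and smooth and has zero mean. The velocity is $\bu=(-\partial_y\psi,\partial_x\psi)$ and the vorticity is $q=\Delta\psi$. Smooth solutions are unique and global by the usual argument for the 2D Euler equation, since the $\beta$-term lets $\max|q|$ grow at most exponentially. All norms are taken per unit area,
\[
\|a\|_s=\Big(L^{-2}\int|a|^s\,d\mathbf x\Big)^{1/s}.
\]

Write $\psi=\sum_{\bk\ne0}\psi_\bk e^{i\bk\cdot\mathbf x}$, with $\bk=(k_x,k_y)=k(\cos\theta,\sin\theta)$, and put $w_\bk=k_x/k^2$. A \emph{triad} is an ordered triple of nonzero wavevectors with $\bk_1+\bk_2+\bk_3=0$. A subscript $j$ stands for $\bk_j$. For a triad we set
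\[
\chi=k_{1x}k_{2y}-k_{2x}k_{1y},\qquad d_1=k_2^2-k_3^2,\quad d_2=k_3^2-k_1^2,\quad d_3=k_1^2-k_2^2 .
\]
The quantity $\chi$ changes sign under every transposition of the triad. Equation (\ref{chm}) reads
\begin{equation}\label{chmk}
\dot\psi_\bk=i\beta w_\bk\psi_\bk+N_\bk,\qquad
N_{-\bk_3}=-\frac1{2k_3^2}\sum_{\bk_1+\bk_2=-\bk_3}\chi\,d_3\,\psi_1\psi_2 .
\end{equation}

With $E_\bk=\frac12k^2|\psi_\bk|^2$, the energy, enstrophy and zonostrophy are
\begin{equation}\label{inv}
E=\sum E_\bk,\qquad\Omega=\sum k^2E_\bk,\qquad Z=\sum g_\bk E_\bk,\qquad
g_\bk=\frac{k_x^2(k_x^2+5k_y^2)}{k^8}.
\end{equation}
The first two are exactly conserved, and $Z$ is the invariant of \cite{NQ} up to a constant factor. In terms of $\phi=\Delta^{-1}\partial_x\psi$, which has coefficients $\phi_\bk=-iw_\bk\psi_\bk$,
\begin{equation}\label{phi}
Z=\frac12\sum(1+4\sin^2\theta)|\phi_\bk|^2,\qquad\text{so that}\qquad\|\phi\|_2^2\le2Z\le5\|\phi\|_2^2 .
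\end{equation}
Thus $Z^{1/2}$ is equivalent to the $\dot H^{-2}$ norm of the meridional velocity.

\section{Conservation of zonostrophy}

\subsection{The two estimates}

\begin{theorem}\label{th1}
There is an absolute constant $C$ such that every smooth solution of (\ref{chm}) satisfies, for all $t\ge0$,
\begin{equation}\label{est1}
\big|Z(t)^{1/2}-Z(0)^{1/2}\big|\le\frac C\beta\Big(\max_{[0,t]}\|\bu\|_4^2+\int_0^t\|\bu\|_6^2\,\|q\|_6\,dt'\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that every smooth solution of (\ref{chm}) satisfies, for all $t\ge0$,
\begin{equation}\label{est2}
\big|Z(t)^{3/4}-Z(0)^{3/4}\big|\le\frac C\beta\,E^{3/4}\big(LE^{1/2}+L^2\Omega\,t\big).
\end{equation}
\end{theorem}

Estimate (\ref{est1}) does not contain $L$, so it suits turbulence that fills an arbitrarily large box. Suppose that $Z(0)>0$. Define the zonostrophy scale, the rms velocity and the degree of nonlinearity at that scale by
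\[
\ell_Z=\big(Z(0)/E\big)^{1/4},\qquad U=\sqrt{2E},\qquad\sigma_Z=\frac{U}{\beta\ell_Z^2}.
\]
If $\|\bu\|_6\le\mu U$ on $[0,t]$, then (\ref{est1}) gives
\begin{equation}\label{sigma}
\Big|\sqrt{Z(t)/Z(0)}-1\Big|\le C\mu^2\sigma_Z\Big(1+\int_0^t\|q\|_6\,dt'\Big).
\end{equation}
The integral counts eddy turnovers. So, for bounded $\mu$, zonostrophy is conserved for $o(1/\sigma_Z)$ turnovers when $\ell_Z$ is much larger than the Rhines scale $(U/\beta)^{1/2}$. The smaller scales may be strongly nonlinear. This is a precise form of the condition suggested in \cite{NQ}.

The norms on the right of (\ref{est1}) are not conserved. Estimate (\ref{est2}), on the other hand, depends only on the initial data. If $E$, $\Omega$ and $Z$ are replaced by their totals over the box, $L$ drops out of it too. For fixed $L$ and $\beta$, and data $\epsilon\psi^0$ with $\psi^0$ not purely zonal, it gives
\begin{equation}\label{eps}
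|Z(t)/Z(0)-1|=O(\epsilon+\epsilon^2t),\qquad0\le t\le\epsilon^{-2},\quad\epsilon\to0 .
\end{equation}
The nonlinear time is of order $\epsilon^{-1}$, and a direct estimate of $\dot Z$ gives only $O(\epsilon t)$.

We prove both theorems in the next two subsections. The substitution $\psi\to\lambda^{-2}\psi(\lambda\mathbf x,t)$, $\beta\to\lambda\beta$, $L\to L/\lambda$ preserves (\ref{chm}), (\ref{est1}) and (\ref{est2}). We may therefore take $L=2\pi$ in the proofs.

\subsection{The cubic correction}

Differentiating $Z$ with the help of (\ref{chmk}) and symmetrising, we get a sum over triads,
\begin{equation}\label{zdot}
\dot Z=-\frac16\sum\chi\,G\,\psi_1\psi_2\psi_3,\qquad G=g_1d_1+g_2d_2+g_3d_3 .
\end{equation}
To remove this term we must divide $G$ by the frequency mismatch $S=w_1+w_2+w_3$. Factorise $g_\bk=w_\bk f_\bk$, where
\begin{equation}\label{f}
f_\bk=\frac{w_\bk}{k^2}(1+4\sin^2\theta)=\frac{2\cos\theta-\cos3\theta}{k^3}.
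\end{equation}
For a triad define
\begin{gather*}
h=\frac{\chi}{k_1k_2k_3},\qquad\vartheta=\theta_1+\theta_2+\theta_3,\\
W=\sum_{j=1}^3\big(e^{i(\vartheta-4\theta_j)}-e^{i(\vartheta-2\theta_j)}\big),\qquad\Theta=2(\sin\vartheta-\Im W).
\end{gather*}

\begin{lemma}\label{lem}
Every triad satisfies the identities
\begin{equation}\label{geom}
hk_1=\sin(\theta_3-\theta_2),\qquad hd_1=k_1\sin(\vartheta-3\theta_1),\qquad h^2=-(w_1w_2+w_2w_3+w_3w_1)
\end{equation}
and their cyclic permutations. If $\chi\ne0$, then
\begin{equation}\label{div}
G=S\Lambda,\qquad\text{where}\qquad\Lambda=f_1d_1+f_2d_2+f_3d_3+h\Theta .
\end{equation}
\end{lemma}

The derivation is given in Appendix A. The expression $\Lambda$ has no resonant denominator, and we use it for all triads. Put
\begin{equation}\label{Y}
Y=\frac1{6i\beta}\sum\chi\Lambda\,\psi_1\psi_2\psi_3 .
\end{equation}
The kernel $\chi\Lambda$ is real and symmetric, and it changes sign when all three wavevectors are reversed. Hence $Y$ is real. All the kernels grow at most polynomially, so the sums converge absolutely and can be differentiated term by term. By (\ref{div}), the contribution of the linear term of (\ref{chmk}) to $\dot Y$ cancels (\ref{zdot}). We arrive at the exact identity
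\begin{equation}\label{R}
\frac d{dt}(Z+Y)=R,\qquad R=\frac1{2i\beta}\sum\chi\Lambda\,\psi_1\psi_2N_3 .
\end{equation}

The dangerous part of $R$ comes from the term $f_3d_3$ in $\Lambda$. It applies an operator of order $-1$ to $N$, and nothing forces $N$ to be small at large scales. However, this part is zero. Indeed, by (\ref{chmk}),
\[
\sum\chi f_3d_3\,\psi_1\psi_2N_3=-2\sum_\bk k^2f_\bk|N_\bk|^2=0,
\]
because $f_\bk$ is odd and $|N_\bk|^2$ is even. In the other terms we use the symmetry $1\leftrightarrow2$, under which $h$ changes sign, and obtain
\begin{equation}\label{R2}
R=\frac1{i\beta}\sum\big(\chi f_1d_1+k_{1x}k_{2y}\,h\Theta\big)\psi_1\psi_2N_3 .
\end{equation}

\subsection{Bounds on the correction and on the remainder}

Let $P$ denote a trigonometric polynomial in $\theta_1,\theta_2,\theta_3$ with absolute coefficients, which may change from one occurrence to the next. Write
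\[
[a,b,c]=\sum P\,a_1b_2c_3,\qquad D=(-\Delta)^{1/2}.
\]
From (\ref{f}) and (\ref{geom}) we have
\begin{align*}
\chi f_1d_1&=w_1k_2k_3\,(1+4\sin^2\theta_1)\sin(\vartheta-3\theta_1),\\
\chi h&=-(w_1w_2+w_2w_3+w_3w_1)\,k_1k_2k_3,\\
k_{1x}k_{2y}h&=w_1k_1k_2\,\sin\theta_2\sin(\theta_3-\theta_2).
\end{align*}
In the last line we substitute $k_1=-k_2\cos(\theta_1-\theta_2)-k_3\cos(\theta_1-\theta_3)$. Then (\ref{Y}) and (\ref{R2}) become
\begin{align}
\beta Y&=[\phi,D\psi,D\psi]+[D\phi,D\phi,D\psi],\label{Yform}\\
\beta R&=[\phi,D\psi,DN]+[\phi,q,N].\label{Rform}
\end{align}

Let $\mathcal R_n$ be the Fourier multiplier equal to $e^{in\theta}$ for $\bk\ne0$ and to zero at $\bk=0$. It is a polynomial in the Riesz transforms, so it is bounded on $L^s$ of the torus for $1<s<\infty$ \cite{SW}. In particular, $\|Da\|_s$ and $\|\nabla a\|_s$ are comparable. Each bracket is a finite combination of spatial averages of products $(\mathcal R_la)(\mathcal R_mb)(\mathcal R_nc)$. H\"older's inequality therefore gives
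\begin{equation}\label{holder}
|[a,b,c]|\le C\|a\|_{s_1}\|b\|_{s_2}\|c\|_{s_3},\qquad\frac1{s_1}+\frac1{s_2}+\frac1{s_3}=1,\quad1<s_j<\infty .
\end{equation}
We may also take $s_1=\infty$, provided that $\|a\|_{s_1}$ is replaced by $\sum|a_\bk|$.

Similarly, $\chi d_3/k_3^2=k_1k_2\sin(\vartheta-3\theta_3)$, so $N$ is a finite combination of terms $\mathcal R_l(\mathcal R_mD\psi\cdot\mathcal R_nD\psi)$. By H\"older's inequality and the product rule,
\begin{equation}\label{Nb}
\|N\|_s\le C\|\bu\|_{2s}^2,\qquad\|DN\|_s\le C\|\bu\|_{s_1}\|q\|_{s_2},\qquad\frac1s=\frac1{s_1}+\frac1{s_2},
\end{equation}
for exponents in $(1,\infty)$.

First, let us find the bounds needed for Theorem~\ref{th1}. Integration by parts gives
\[
\int|\nabla\phi|^{8/3}\le C\int|\phi|\,|\nabla\phi|^{2/3}|\nabla^2\phi| .
\]
Applying H\"older's inequality with exponents $(2,4,4)$, and using (\ref{phi}) and $\Delta\phi=\partial_x\psi$, we get
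\[
\|\nabla\phi\|_{8/3}^2\le C\|\phi\|_2\|\nabla^2\phi\|_4\le CZ^{1/2}\|\bu\|_4 .
\]
We use (\ref{holder}) with exponents $(2,4,4)$ and $(8/3,8/3,4)$ for the two terms of (\ref{Yform}), and with $(2,6,3)$ for both terms of (\ref{Rform}). Together with (\ref{Nb}), this yields
\begin{equation}\label{b1}
\beta|Y|\le CZ^{1/2}\|\bu\|_4^2,\qquad\beta|R|\le CZ^{1/2}\|\bu\|_6^2\|q\|_6 .
\end{equation}

Second, let us turn to Theorem~\ref{th2}. Split the sum $\sum|\phi_\bk|$ at $k^2=\|\Delta\phi\|_2/\|\phi\|_2$ and apply the Cauchy-Schwarz inequality to each part. This gives
\[
\sum|\phi_\bk|\le C\|\phi\|_2^{1/2}\|\Delta\phi\|_2^{1/2}\le C(ZE)^{1/4}.
\]
Ladyzhenskaya's inequality $\|a\|_4^2\le C\|a\|_2\|\nabla a\|_2$, valid for $a$ of zero mean, gives
\[
\|\bu\|_4^2\le C(E\Omega)^{1/2},\qquad\|D\phi\|_4^2\le C\|\phi\|_2^{1/2}\|\Delta\phi\|_2^{3/2}\le CZ^{1/4}E^{3/4}.
\]
We now use the exponents $(\infty,2,2)$ and $(4,4,2)$ in (\ref{Yform}), and $(\infty,4,4/3)$ and $(\infty,2,2)$ in (\ref{Rform}). The result is
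\begin{equation}\label{b2}
\beta|Y|\le CZ^{1/4}E^{5/4},\qquad\beta|R|\le C(ZE)^{1/4}\|\bu\|_4^2\|q\|_2\le CZ^{1/4}E^{3/4}\Omega .
\end{equation}

Finally, let $M$ and $m$ be the maximum and the minimum of $Z$ on $[0,t]$. We may assume $M>0$. Integrating (\ref{R}) between the times at which they are attained, we find
\[
M-m\le2\max_{[0,t]}|Y|+\int_0^t|R|\,dt'\le M^{1-\alpha}B .
\]
By (\ref{b1}) this holds with $\alpha=1/2$ and $B$ the right side of (\ref{est1}). By (\ref{b2}) it holds with $\alpha=3/4$ and $B$ the right side of (\ref{est2}). Since $M^\alpha-m^\alpha\le(M-m)/M^{1-\alpha}$, both theorems follow.

\subsection{Loss of conservation and the role of the phases}

By (\ref{eps}), the phases do not affect the conservation of $Z$ for $t=o(\epsilon^{-2})$. At times of order $\epsilon^{-2}$ they do.

\begin{theorem}\label{th3}
Let $L=2\pi$ and $\beta=1$. There are real functions $\psi^+$ and $\psi^-$, each a sum of three plane waves, with $|\psi^+_\bk|=|\psi^-_\bk|$ for all $\bk$, and there are constants $c,\delta,t_0>0$, with the following property. For all sufficiently small $\epsilon>0$, the solutions of (\ref{chm}) with initial data $\epsilon\psi^\pm$ satisfy
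\[
\pm\big(Z(t)-Z(0)\big)\ge c\,\epsilon^4t\qquad\text{for}\qquad t_0\epsilon^{-1}\le t\le\delta\epsilon^{-2}.
\]
\end{theorem}

Since $Z(0)$ is proportional to $\epsilon^2$, the drift in (\ref{eps}) is attained, and $Z$ changes by a fixed fraction by the time $\delta\epsilon^{-2}$. The three waves form a resonant quartet, and their relative phase decides the sign of the change. The proof, which is for the full equation (\ref{chm}), is in Appendix B.

\section{Triple cascade behaviour}

We can now give a Fj{\o}rtoft argument for freely evolving solutions of (\ref{chm}). Let $\rho_E=1$, $\rho_\Omega=k^2$ and $\rho_Z=g_\bk$. For each $A\in\{E,\Omega,Z\}$, the numbers $\rho_AE_\bk/A$ form a probability distribution on the wavevectors, and we denote its mean by $\langle\cdot\rangle_A$. For $\lambda\ge1$ define the sector
\[
\Sigma_A(\lambda)=\Big\{\bk:\ \frac{\rho_B(\bk)}{B(0)}\le\lambda\,\frac{\rho_A(\bk)}{A(0)}\ \text{ for both }B\ne A\Big\}.
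\]
When $\lambda=1$ and the initial spectrum is concentrated near one wavevector, these are the three sectors of \cite{NQ}. Define also the centroids
\[
k_A=\langle k\rangle_A,\qquad X_{A,r}=\langle|k_x|^r\rangle_A^{1/r}.
\]
The inequalities $k_E^2\le\Omega/E\le k_\Omega^2$, which describe the $E/\Omega$ boundary, were proved in \cite[Appendix B]{NQ} by the Cauchy-Schwarz inequality, following a suggestion of Eyink. We supply the inequalities for the other two boundaries.

\begin{theorem}\label{th4}
Let $Z(0)>0$, and let $\eta$ be the right side of (\ref{est1}) divided by $Z(0)^{1/2}$, or the right side of (\ref{est2}) divided by $Z(0)^{3/4}$. Suppose that $\eta<1$ at time $t$, and put $\kappa=(1-\eta)^{-2}$. Then the fraction of each invariant $A$ that lies outside $\Sigma_A(\lambda)$ at time $t$ is at most $2\kappa/\lambda$. Moreover, the centroids at time $t$ satisfy
\begin{align}
\frac{X_{E,2/7}}{k_E^3}&\le\Big(\frac{\kappa Z(0)}{E}\Big)^{1/2},&
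\frac{X_{Z,1}}{k_Z^3}&\ge\Big(\frac{Z(0)}{5\kappa E}\Big)^{1/2},\label{cE}\\
\frac{X_{\Omega,2/9}}{k_\Omega^4}&\le\Big(\frac{\kappa Z(0)}{\Omega}\Big)^{1/2},&
\frac{X_{Z,1}}{k_Z^4}&\ge\Big(\frac{Z(0)}{5\kappa\Omega}\Big)^{1/2}.\label{cO}
\end{align}
The orders $2/7$ and $2/9$ cannot be increased, even at the cost of a constant factor.
\end{theorem}

To prove this, note that Theorems~\ref{th1} and~\ref{th2} give $\kappa^{-1}\le Z(t)/Z(0)\le\kappa$. The statement about sectors is then the balance argument of \cite{BNZ,balk05}. At each wavevector outside $\Sigma_A(\lambda)$ we have $\rho_A<A(0)\rho_B/(\lambda B(0))$ for some $B\ne A$. Multiplying by $E_\bk/A(t)$ and summing, we bound the fraction by
\[
\frac1\lambda\sum_{B\ne A}\frac{A(0)B(t)}{A(t)B(0)}\le\frac{2\kappa}\lambda .
\]

Next, let $(A,n)$ be $(E,3)$ or $(\Omega,4)$. By (\ref{inv}),
\begin{equation}\label{pt}
|k_x|\le(g_\bk/\rho_A)^{1/2}k^n\le\sqrt5\,|k_x| .
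\end{equation}
The first inequality, together with H\"older's inequality with $1/r=n+1/2$, gives
\[
X_{A,r}\le\langle g_\bk/\rho_A\rangle_A^{1/2}\,\langle k\rangle_A^n=(Z/A)^{1/2}k_A^n .
\]
The second, together with Jensen's and H\"older's inequalities, gives
\[
k_Z^n\le\langle k^{2n/3}\rangle_Z^{3/2}\le\sqrt5\,\langle|k_x|\rangle_Z\,\langle\rho_A/g_\bk\rangle_Z^{1/2}\le(5A/Z)^{1/2}X_{Z,1}.
\]
With the bounds on $Z(t)/Z(0)$, these yield (\ref{cE}) and (\ref{cO}).

For the last claim take $t=0$, and $\beta$ so large that $\kappa\le2$. Let $1/\delta$ be a large integer and $L=2\pi/\delta$. Put a fraction $\delta$ of $A$ at $(\pm1,0)$ and the rest at $(0,\pm\delta)$. Then $Z/A=\delta$, $k_A\le2\delta$ and $X_{A,r}=\delta^{1/r}$. A bound $X_{A,r}\le C(Z/A)^{1/2}k_A^n$ as $\delta\to0$ requires $1/r\ge n+1/2$. This completes the proof.

The first inequality in (\ref{cE}) is the zonation law. If the energy centroid $k_E$ moves towards the origin, the zonal wavenumber $X_{E,2/7}$ is bounded by a multiple of $k_E^3$. This is the curve $k\propto k_x^{1/3}$ of \cite{NQ}. The example above shows that the inequality is false for the ordinary mean $r=1$.

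There is also a consequence that needs no smallness of $\eta$. By (\ref{phi}), for every $k_*>0$,
\[
\sum_{k\le k_*}k_x^2|\psi_\bk(t)|^2\le2k_*^4\,Z(t),
\]
and (\ref{est2}) bounds $Z(t)$ at all times in terms of the initial data. Any energy at these wavenumbers in excess of $k_*^4Z(t)$ must belong to the zonal component of the velocity.

\section{Summary}

We have proved that zonostrophy is an adiabatic invariant of the small-scale CHM equation, with no statistical assumption. Its relative change is controlled by the nonlinearity at the scale $(Z/E)^{1/4}$, the velocity moments and the number of turnovers. It also obeys a bound that contains only conserved quantities. For waves of amplitude $\epsilon$, conservation holds for times $o(\epsilon^{-2})$ for all phases, and can fail at times of order $\epsilon^{-2}$. While it holds, the three invariants and their centroids obey the triple cascade constraints.

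As with any Fj{\o}rtoft argument, these results restrict the direction of spectral transfer and do not show that a cascade takes place. We have not treated a finite deformation radius, or the question of whether random phases lengthen the time of conservation in a large box.

\section*{Appendix A - Division by the frequency mismatch}

Here we prove Lemma~\ref{lem}. The first identity in (\ref{geom}) restates $\chi=k_2k_3\sin(\theta_3-\theta_2)$. It implies
\[
h^2d_1=\sin^2(\theta_1-\theta_3)-\sin^2(\theta_2-\theta_1)=\sin(\theta_3-\theta_2)\sin(\vartheta-3\theta_1),
\]
which gives the second identity when $h\ne0$. When $h=0$ the wavevectors are collinear, and both sides of that identity vanish. For the third, square the vector $k_{2x}\bk_1-k_{1x}\bk_2=(0,-\chi)$:
\begin{align*}
\chi^2&=k_{2x}^2k_1^2+k_{1x}^2k_2^2-k_{1x}k_{2x}(k_3^2-k_1^2-k_2^2)\\
&=-k_{2x}k_{3x}k_1^2-k_{3x}k_{1x}k_2^2-k_{1x}k_{2x}k_3^2 ,
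\end{align*}
and divide by $(k_1k_2k_3)^2$.

Now let $\chi\ne0$ and put $z_j=k_je^{i\theta_j}$, so that $w_j=\Re(1/z_j)$. From $1/z_2+1/z_3=-z_1/(z_2z_3)$ and its cyclic permutations we get
\begin{equation}\label{Sw}
S-w_j=-\frac{k_j^2}{k_1k_2k_3}\cos(\vartheta-2\theta_j).
\end{equation}
We have $G-S\sum f_jd_j=-\sum f_jd_j(S-w_j)$. Hence, by (\ref{f}), (\ref{geom}) and (\ref{Sw}),
\[
T:=\chi\Big(G-S\sum_jf_jd_j\Big)=\sum_j(2\cos\theta_j-\cos3\theta_j)\sin(\vartheta-3\theta_j)\cos(\vartheta-2\theta_j).
\]
Summing (\ref{Sw}) over $j$ gives $2\chi hS=-\sum_j(hk_j)^2\cos(\vartheta-2\theta_j)$. Here
\[
4(hk_1)^2\cos(\vartheta-2\theta_1)=2\cos(\vartheta-2\theta_1)-\cos(\vartheta-4\theta_2)-\cos(\vartheta-4\theta_3),
\]
and cyclically, so $4\chi hS=\Re W$. The claim (\ref{div}) says that $T=\chi hS\Theta$, and is therefore equivalent to
\begin{equation}\label{trig}
4T=2\sin\vartheta\,\Re W-\Im(W^2).
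\end{equation}

To check (\ref{trig}), put $a_n=\sum_j\sin(2\vartheta-2n\theta_j)$ and $b_n=\sum_j\sin2n\theta_j$. Using $2\sin(\vartheta-3\theta)\cos(\vartheta-2\theta)=\sin(2\vartheta-5\theta)-\sin\theta$ and the product formulae, we find
\begin{align*}
4T&=-a_1+2a_2+2a_3-a_4-3b_1+b_2,\\
2\sin\vartheta\,\Re W&=-a_1+a_2-b_1+b_2 .
\end{align*}
The squares of the three summands of $W$ contribute $a_4-2a_3+a_2$ to $\Im(W^2)$. The product of the summands with $j=1$ and $j=2$ is
\[
e^{-i(2\vartheta-4\theta_3)}+e^{2i\theta_3}-e^{2i(\theta_3-\theta_1)}-e^{2i(\theta_3-\theta_2)}.
\]
On summation over the three pairs, the last two terms give a real number. The cross terms thus contribute $2(b_1-a_2)$, and
\[
\Im(W^2)=a_4-2a_3-a_2+2b_1 .
\]
These three expressions satisfy (\ref{trig}), and the lemma is proved.

\section*{Appendix B - A resonant quartet that changes the zonostrophy}

Here we prove Theorem~\ref{th3}. We identify wavevectors with complex numbers, so that $w_z=\Re(1/z)$. Constants may depend on the chosen waves, but not on $\epsilon$, $\delta$ or $t$.

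\paragraph{Choice of the waves.}
For $\tau$ near $i$ put
\[
F(\tau)=2+\frac1\tau-\frac1{2+\tau}=\frac{2(1+\tau)^2}{\tau(2+\tau)},\qquad a=iF(\tau),\quad b=\tau a,\quad s=a+b,\quad e=2a+b .
\]
Then
\begin{equation}\label{quartet}
2w_a+w_b-w_e=\Re(F/a)=0 .
\end{equation}
Let $\Gamma=\mathbb Za+\mathbb Zb$ and $\mathcal K=\{\pm a,\pm b,\pm e\}$, and define
\[
Q=(|s|^2-|a|^2)\Big[g_a(|e|^2-|b|^2)+g_b(|a|^2-|e|^2)+g_e(|b|^2-|a|^2)\Big].
\]
This number is unchanged by a common dilation of the wavevectors. At $\tau=i$ the vectors $a,b,s,e$ are $4/5$ times $(1,2)$, $(-2,1)$, $(-1,3)$, $(0,5)$, which gives $Q=-12/5$. So $Q\ne0$ for $\tau$ near $i$.

We now choose $\tau$ so as to exclude triad resonances. A triad in $\Gamma$ has the form $z_j=a\nu_j$, where $\nu_j=m_j+n_j\tau$ with integers $m_j,n_j$. Its mismatch is $S=\Im(H/F)$, with $H=\sum1/\nu_j$. If $\chi\ne0$, no two of the linear functions $\nu_j$ are proportional. In that case $H/F$ is not constant. Indeed, if $H=\lambda F$, uniqueness of partial fractions forces $\lambda\ne0$ and
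\[
\{\nu_1,\nu_2,\nu_3\}=\{1/(2\lambda),\ \tau/\lambda,\ -(2+\tau)/\lambda\},
\]
and these do not sum to zero. Likewise $w_{a\nu}=\Im(1/(\nu F))$, and $1/(\nu F)$ is not constant for $\nu=1,\tau,2+\tau$. By the open mapping theorem, each of these countably many imaginary parts vanishes on a closed nowhere dense set. By Baire's theorem there is a $\tau_0$ near $i$ at which none of them vanishes.

In a small neighbourhood of $\tau_0$, the numbers $|w_\bk|$ with $\bk\in\mathcal K$ are bounded below, while $|w_{ma+nb}|\le C/(|m|+|n|)$. Among the triads containing a member of $\mathcal K$, all but a fixed finite set therefore have $|S|$ bounded below throughout this neighbourhood. Applying continuity to that finite set, we can choose $\tau\in\mathbb Q+i\mathbb Q$ such that $Q\ne0$ and
\begin{equation}\label{gap}
|S|\ge c_0>0\quad\text{for every triad in $\Gamma$ that meets $\mathcal K$ and has $\chi\ne0$.}
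\end{equation}
Now $a$ and $b$ have rational components. Multiplying both by an integer, we get $\Gamma\subset\mathbb Z^2$. This preserves $Q$, (\ref{quartet}) and, with a new $c_0$, (\ref{gap}).

\paragraph{The remainder on these waves.}
Let $\psi$ have Fourier support in $\mathcal K$. Four elements of $\mathcal K$ sum to zero only if they form two opposite pairs, or form $\pm(a,a,b,-e)$ in some order. By (\ref{chmk}) and (\ref{R}), all monomials in $R$ have purely imaginary coefficients, so the terms $|\psi_\bk|^2|\psi_{\bk'}|^2$ have an imaginary sum. That sum is also the average of the real quantity $R$ over the phase of $\psi_e$. It is therefore zero, and
\begin{equation}\label{RK}
R=2\Re\big(\gamma\,\psi_a^2\psi_b\overline{\psi_e}\big)
\end{equation}
for some constant $\gamma$.

The pair $(a,a)$ has $\chi=0$. So only the triads $(a,b,-s)$ and $(a,-e,s)$, each with both orders of its first two entries, contribute to $\gamma$ in (\ref{R}). With $\chi_0=a_xb_y-a_yb_x\ne0$ we get
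\[
\gamma=\frac{\chi_0^2}{i|s|^2}\Big[\Lambda(a,b,-s)(|a|^2-|e|^2)+\Lambda(a,-e,s)(|a|^2-|b|^2)\Big].
\]
By (\ref{quartet}), the mismatches of these two triads are $S_0=w_a+w_b-w_s$ and $-S_0$, and $S_0\ne0$ by (\ref{gap}). We substitute $\Lambda=G/S$, where
\begin{align*}
G(a,b,-s)&=g_a(|b|^2-|s|^2)+g_b(|s|^2-|a|^2)+g_s(|a|^2-|b|^2),\\
G(a,-e,s)&=g_a(|e|^2-|s|^2)+g_e(|s|^2-|a|^2)+g_s(|a|^2-|e|^2).
\end{align*}
The terms with $g_s$ cancel, and what remains is
\[
\gamma=\frac{\chi_0^2\,Q}{i|s|^2S_0}\ne0 .
\]

Define the real functions $\psi^\pm$, with Fourier support $\mathcal K$, by $\psi^\pm_a=\psi^\pm_b=1$ and $\psi^\pm_e=\pm\gamma/|\gamma|$. Let $\psi^{\rm lin}_\bk(t)=\epsilon\psi^\pm_\bk\exp(iw_\bk t)$ be the linear solution. By (\ref{quartet}) and (\ref{RK}),
\[
R(\psi^{\rm lin}(t))=\pm2|\gamma|\epsilon^4\qquad\text{for all }t .
\]

\paragraph{Comparison with the true solution.}
Let $\psi$ solve (\ref{chm}) with data $\epsilon\psi^\pm$. By uniqueness it keeps the periods of its data, so its Fourier support stays in $\Gamma$. Conservation of enstrophy and (\ref{Nb}) give $\|\psi\|_{H^2}\le C\epsilon$ and $\|N\|_2\le C\epsilon^2$ for all $t$. For $\bk=-\bk_3\in\mathcal K$ put
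\[
B_\bk=\frac1{2k^2}\sum_{\substack{\bk_1+\bk_2=\bk\\ \chi\ne0}}\frac{\chi d_3}{iS}\,\psi_1\psi_2,
\]
where $\bk_1,\bk_2\in\Gamma$. By (\ref{chmk}), with the same range of summation,
\[
\Big(\frac d{dt}-iw_\bk\Big)(\psi_\bk+B_\bk)=\frac1{k^2}\sum\frac{\chi d_3}{iS}\,\psi_1N_2 .
\]
By (\ref{geom}) and (\ref{gap}), $|\chi d_3/S|\le Ck_1k_2\le Ck_1^2$ in these sums. The Cauchy-Schwarz inequality then shows that $|B_\bk|\le C\epsilon^2$ and that the right side is at most $C\epsilon^3$ in modulus. Hence, for $\epsilon,\delta\le1$ and $0\le t\le\delta\epsilon^{-2}$,
\[
|\psi_\bk-\psi^{\rm lin}_\bk|\le C\epsilon(\epsilon+\delta),\qquad\bk\in\mathcal K .
\]
The enstrophy in $\mathcal K$ thus changes by at most $C\epsilon^2(\epsilon+\delta)$. Since the total is conserved, the enstrophy outside $\mathcal K$ obeys the same bound. Therefore
\[
\|\psi-\psi^{\rm lin}\|_{H^2}\le C\epsilon(\epsilon+\delta)^{1/2}.
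\]

The H\"older estimates leading to (\ref{b2}), applied to four different functions, show that $R$ comes from a quadrilinear form that is bounded on $H^2$. So $|R(\psi)-R(\psi^{\rm lin})|\le C\epsilon^4(\epsilon+\delta)^{1/2}$. Also $|Y|\le C\epsilon^3$ by (\ref{b2}). Integrating (\ref{R}), we obtain
\[
\pm\big(Z(t)-Z(0)\big)\ge\big(2|\gamma|-C(\epsilon+\delta)^{1/2}\big)\epsilon^4t-C\epsilon^3 .
\]
Choose $\delta$ with $C(2\delta)^{1/2}\le|\gamma|$, take $\epsilon\le\delta$, and set $t_0=2C/|\gamma|$. Theorem~\ref{th3} follows with $c=|\gamma|/2$.

\end{document}
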